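\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{nota}[lem]{Notation}
\newtheorem{rque}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathbb{G}\wr_*S_N^+}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spn}{span}

\title[Free wreath products from three generators]{Free wreath product quantum groups: intertwiners, monoidal equivalence and fusion rules from three generators}
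\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lemeux and Tarrago that, for $N\ge4$, the free wreath product $\W$ is monoidally equivalent to a compact quantum group whose dual is a subgroup of $\widehat{\G}*\widehat{SU_q(2)}$, where $q+q^{-1}=\sqrt N$. The intertwiners of both quantum groups are generated by a multiplication, a unit and the intertwiners of $\G$. The equivalence is the tensor product of a representation of the Temperley--Lieb category with the identity map, so it only has to be evaluated on these generators. We also recover the description of the intertwiner spaces by non-crossing partitions and the fusion rules. The compact quantum group $\G$ is arbitrary.
\end{abstract}

\maketitle

\section*{Introduction}

Compact quantum groups go back to Woronowicz \cite{Wor87}, who also showed that they can be reconstructed from their intertwiner spaces \cite{Wor88}. This duality is the usual way into the representation theory of Wang's free quantum groups. Banica applied it to $O_N^+$ and to the quantum permutation group $S_N^+$ in \cite{Ban96,Ban99}, and Banica and Speicher developed the resulting calculus of partitions in \cite{BS09}.

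Bichon \cite{Bic04} attached to a compact quantum group $\G$ its free wreath product $\W$. The fusion rules were computed by Banica and Vergnioux \cite{BV09} when $\G$ is the dual of a cyclic group, and by Lemeux \cite{Lem14} when it is the dual of any discrete group. Lemeux and Tarrago \cite{LT16} then treated all compact matrix quantum groups of Kac type. Following a suggestion of Fima, they compared $\W$ with the free product $\G*SU_q(2)$, and this comparison is the source of their results on fusion rules and approximation properties.

Their proof describes the intertwiners on both sides by decorated diagrams and defines the equivalence diagram by diagram. One must then show, through computations of traces, that this assignment is well defined, and also that it respects composition. Fima and Pittau \cite{FP16} adapted the argument to arbitrary $\G$ and to quantum automorphism groups of finite-dimensional $C^*$-algebras. Tarrago and Wahl \cite{TW18} related free wreath products to free products of subfactor planar algebras, and Valvekens \cite{Val20} expressed their result through free products of $C^*$-2-categories.

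In this article we give a direct proof of the following three statements, which are Theorems 3.7, 5.11 and 5.13 of \cite{LT16}. We do not assume that $\G$ is a matrix quantum group or of Kac type.
\begin{itemize}
\item For $N\ge2$, the intertwiner spaces of $\W$ are spanned by non-crossing partitions whose blocks carry intertwiners of $\G$ (Theorem \ref{partitions}).
\item For $N\ge4$, $\W$ is monoidally equivalent to an explicit quantum group $\HH$ with $\widehat\HH\subset\widehat\G*\widehat{SU_q(2)}$ (Theorem \ref{main}).
\item For $N\ge4$, the irreducible representations of $\W$ are the words over $\Irr(\G)$, with free fusion rules (Theorem \ref{fusion}).
\end{itemize}

The simplification comes from two observations. The first is that every intertwiner of $\HH$ is a sum of tensor products of a Temperley--Lieb morphism with an ordinary linear map. We can therefore apply a representation $\Phi$ of the Temperley--Lieb category to the first factor and leave the second alone. The resulting map $\Phi\ot\id$ is well defined and respects all the operations by construction. The second is that a short orthogonality argument gives generators for the intertwiners of $\HH$, and $\Phi\ot\id$ turns them into the defining relations of $\W$. The proof of the monoidal equivalence thus involves no partitions, no trace computations, and no prior knowledge of the representations of $S_N^+$. It relies on Tannaka--Krein duality, on Wang's list of the irreducible representations of a free product, and on the representation theory of $SU_q(2)$.

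Several ingredients are borrowed. The three families of generators are, in substance, those by which Fima and Pittau \cite{FP16} define their free wreath products, on the model of \cite{Ban99}; Proposition \ref{genR} is a form of the agreement of their definition with Bichon's. The representation $\Phi$ is Jones's spin model \cite{Jon99}, an instance of the action of the Temperley--Lieb category on the paths of a graph \cite{EO04,DCY15}. Reading the fusion rules off the free product is the method of \cite{LT16}. All three are proved below.

Section 1 states the results we quote and introduces the generators. Section 2 deals with the intertwiners of $\W$, and Section 3 with the monoidal equivalence and the fusion rules. An appendix derives the dimensions of the irreducible representations.

\section{Preliminaries}

\subsection{Concrete categories and Tannaka--Krein duality}
Representations are unitary and finite-dimensional. If $A$ is a unital $C^*$-algebra, $v\in\cB(H)\ot A$ and $w\in\cB(K)\ot A$, we write $v\ot w=v_{13}w_{23}$ and $\Hom(v,w)=\{T:(T\ot1)v=w(T\ot1)\}$.

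Suppose that each letter of an alphabet carries a finite-dimensional Hilbert space, and for a word $x$ let $K_x$ be the tensor product of the spaces of its letters, with $K_\emptyset=\C$. A \emph{concrete category} is a family of linear subspaces $\cC(x,y)\subset\cB(K_x,K_y)$ which contains the identities and is stable under composition, tensor product and adjoint. It \emph{has conjugates} if for every letter $\alpha$ there are a letter $\bar\alpha$ and morphisms $\rho\in\cC(\emptyset,\bar\alpha\alpha)$, $\bar\rho\in\cC(\emptyset,\alpha\bar\alpha)$ solving the conjugate equations
\[
(\bar\rho^*\ot\id)(\id\ot\rho)=\id,\qquad(\rho^*\ot\id)(\id\ot\bar\rho)=\id .
\]
In that case the \emph{rotation}
\begin{equation}\label{rot}
\cC(\alpha x,y)\to\cC(x,\bar\alpha y),\qquad X\mapsto(\id\ot X)(\rho\ot\id)
\end{equation}
is bijective, with inverse $Y\mapsto(\bar\rho^*\ot\id)(\id\ot Y)$. Hence a concrete category $\cC'\supset\cC$ equals $\cC$ as soon as $\cC'(\emptyset,y)=\cC(\emptyset,y)$ for all $y$.

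\begin{thm}[\cite{Wor88}, {\cite[Section 2.3]{NT13}}]\label{TK}
Let $\cC$ be a concrete category with conjugates. There are a compact quantum group and representations $R(x)$ of it on the spaces $K_x$ such that $R(\emptyset)=1$, $R(xy)=R(x)\ot R(y)$ and $\Hom(R(x),R(y))=\cC(x,y)$ for all words $x,y$.
\end{thm}

\subsection{Quantum groups}
Throughout, $\G$ is a compact quantum group and $C(\G)$ is the enveloping $C^*$-algebra of its algebra of coefficients $\Pol(\G)$. We let $\Rep(\G)$ be the set of its representations $\alpha$ on spaces $H_\alpha=\C^{d_\alpha}$, $d_\alpha\ge1$. We fix a set $\Irr(\G)\subset\Rep(\G)$ of representatives of the irreducible classes, containing the trivial representation $1_\G$. Two compact quantum groups are \emph{monoidally equivalent} if their representation categories are unitarily monoidally equivalent \cite{BDRV06}.

\begin{thm}[\cite{Wan95}]\label{wang}
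The irreducible representations of a free product $\G_1*\G_2$ are the tensor products of non-trivial irreducible representations taken alternately from $\G_1$ and $\G_2$, the empty product being the trivial representation. Distinct alternating words give inequivalent representations.
\end{thm}

Let $0<q\le1$ and let $b$ be the fundamental representation of $SU_q(2)$ on $\C^2$. There is an invariant vector $t\in\Hom(1,b\ot b)$ with
\begin{equation}\label{TL}
t^*t=q+q^{-1},\qquad(t^*\ot\id)(\id\ot t)=-\id=(\id\ot t^*)(t\ot\id).
\end{equation}

\begin{thm}[see {\cite[Section 2.5]{NT13}}, \cite{Ban96,EO04}]\label{suq}\leavevmode
\begin{enumerate}
\item The spaces $\Hom(b^{\ot k},b^{\ot l})$ form the Temperley--Lieb category, that is, the strict linear monoidal category presented by the generators $t,t^*$ and the relations \eqref{TL}.
\item For $l\ge0$, let $b^l$ be the subrepresentation of $b^{\ot l}$ on the common kernel of the maps $\id\ot t^*\ot\id$, where $t^*$ acts on two adjacent factors. The $b^l$ are irreducible, self-conjugate and pairwise inequivalent, and
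\begin{equation}\label{CG}
b^l\ot b^{l'}\simeq b^{l+l'}\oplus(b^{l-1}\ot b^{l'-1})\qquad(l,l'\ge1).
\end{equation}
\end{enumerate}
\end{thm}

The algebra $C(S_N^+)$ is universally generated by a magic unitary $(u_{ij})$, an $N\times N$ matrix of projections each of whose rows and columns sums to $1$ \cite{Wan98}.

\begin{defi}[\cite{Bic04}]
Let $N\ge2$. The algebra $C(\W)$ is the universal $C^*$-algebra generated by a magic unitary $(u_{ij})$ and the images of unital $*$-homomorphisms $\nu_1,\dots,\nu_N$ defined on $C(\G)$, with the relations $\nu_i(a)u_{ij}=u_{ij}\nu_i(a)$. Its coproduct is the one for which the unitaries
\[
r(\alpha)=\sum_{i,j}e_{ij}\ot(\id\ot\nu_i)(\alpha)(1\ot u_{ij}),\qquad\alpha\in\Rep(\G),
\]
are representations on $\C^N\ot H_\alpha$.
\end{defi}

\subsection{Three generators}
From now on the alphabet is $\Rep(\G)$. For a word $x=(\alpha_1,\dots,\alpha_k)$ we put $H_x=H_{\alpha_1}\ot\dots\ot H_{\alpha_k}$ and $r(x)=r(\alpha_1)\ot\dots\ot r(\alpha_k)$.

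\begin{nota}
Let $E$ be a finite-dimensional Hilbert space, and let the letter $\alpha$ carry the space $E\ot H_\alpha$. Reordering the factors identifies $K_x$ with $E^{\ot k}\ot H_x$. For $T:E^{\ot k}\to E^{\ot l}$ and $S:H_x\to H_y$, we denote by $T\bt S:K_x\to K_y$ the map corresponding to $T\ot S$. Compositions, tensor products and adjoints of such maps are computed separately on each side of the symbol $\bt$.
\end{nota}

\begin{defi}
Given linear maps $\mu:E\ot E\to E$ and $\iota:\C\to E$, we consider the smallest concrete category containing the maps
\begin{align}
\id_E\bt S&:(\alpha)\to(\beta),\qquad S\in\Hom(\alpha,\beta),\tag{G1}\label{G1}\\
\mu\bt\id&:(\alpha,\beta)\to(\alpha\ot\beta),\tag{G2}\label{G2}\\
\iota\bt1&:\emptyset\to(1_\G),\tag{G3}\label{G3}
\end{align}
for all $\alpha,\beta\in\Rep(\G)$. We need two cases.
\begin{itemize}
\item The category $\cR$ is given by $E=\C^N$, $\mu=m$ and $\iota=\eta$, where $m(e_i\ot e_j)=\delta_{ij}e_i$ and $\eta=\sum_ie_i$.
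\item The category $\cS$ is given by $E=\C^2\ot\C^2$, $\mu=\id\ot t^*\ot\id$ and $\iota=t$.
\end{itemize}
A map $\id\ot g\ot\id$, where $g$ is a generator or the adjoint of one, is called \emph{elementary}. The morphisms are the linear combinations of products of elementary maps.
\end{defi}

\begin{lem}\label{conj}
The categories $\cR$ and $\cS$ have conjugates.
\end{lem}

\begin{proof}
The vector $\zeta=\mu^*\iota$ is $\sum_ie_i\ot e_i$ for $\cR$ and $(\id\ot t\ot\id)t$ for $\cS$. In both cases $(\zeta^*\ot\id_E)(\id_E\ot\zeta)=\id_E$; for $\cS$, apply \eqref{TL} twice. So if $\rho,\bar\rho$ solve the conjugate equations for $\alpha,\bar\alpha$ as representations of $\G$, then $\zeta\bt\rho$ and $\zeta\bt\bar\rho$ solve them for the letters $\alpha,\bar\alpha$. These vectors are morphisms, since $\zeta\bt\rho=(\mu\bt\id)^*(\id_E\bt\rho)(\iota\bt1)$ and likewise for $\bar\rho$.
\end{proof}

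\section{The intertwiner spaces of $\W$}

In this section $N\ge2$. We first check that the generators of $\cR$ encode the defining relations of the free wreath product.

\begin{prp}\label{genR}
For all words $x,y$ we have $\Hom(r(x),r(y))=\cR(x,y)$.
\end{prp}

\begin{proof}
Let $A$ be a unital $C^*$-algebra and let $w_{ij}:\Pol(\G)\to A$, $1\le i,j\le N$, be linear maps. Write $w_{ij}(\alpha)$ for $(\id\ot w_{ij})(\alpha)$ and put
\begin{equation}\label{Rw}
R(\alpha)=\sum_{i,j}e_{ij}\ot w_{ij}(\alpha).
\end{equation}
The maps \eqref{G1} always intertwine these matrices. Comparing entries, we see that the maps \eqref{G2}, \eqref{G3} and their adjoints are intertwiners if and only if, for all $a,c\in\Pol(\G)$,
\begin{align}
w_{ij}(a)w_{ik}(c)&=\delta_{jk}w_{ij}(ac),&\textstyle\sum_jw_{ij}(1)&=1,\label{row}\\
w_{ij}(a)w_{kj}(c)&=\delta_{ik}w_{ij}(ac),&\textstyle\sum_iw_{ij}(1)&=1.\label{col}
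\end{align}
These relations hold for $w_{ij}(a)=\nu_i(a)u_{ij}=u_{ij}\nu_i(a)$, because the rows and columns of a magic unitary consist of orthogonal projections. Hence $\cR(x,y)\subset\Hom(r(x),r(y))$.

For the converse, apply Theorem \ref{TK} to $\cR$. It yields unitaries $R(x)$, with coefficients in some $C^*$-algebra $A$, such that $\Hom(R(x),R(y))=\cR(x,y)$. The coefficients of the $\alpha\in\Irr(\G)$ form a basis of $\Pol(\G)$, so there are linear maps $w_{ij}$ for which \eqref{Rw} holds when $\alpha\in\Irr(\G)$. Decomposing into irreducibles by means of \eqref{G1}, we get \eqref{Rw} for every $\alpha$. Therefore \eqref{row} and \eqref{col} hold. They give
\[
\sum_jw_{ij}(\alpha)w_{kj}(\alpha^*)=\delta_{ik}\sum_jw_{ij}(\alpha\alpha^*)=\delta_{ik}1 .
\]
Since $R(\alpha)$ is unitary, it follows that $w_{kj}(\alpha^*)=w_{kj}(\alpha)^*$, so each $w_{kj}$ preserves adjoints. By \eqref{row} and \eqref{col}, the elements $U_{ij}=w_{ij}(1)$ then form a magic unitary, the maps $V_i=\sum_jw_{ij}$ are unital $*$-homomorphisms, and
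\[
V_i(a)U_{ij}=w_{ij}(a)=U_{ij}V_i(a).
\]
By universality there is a $*$-homomorphism $C(\W)\to A$ taking each $r(x)$ to $R(x)$. Thus $\Hom(r(x),r(y))\subset\Hom(R(x),R(y))=\cR(x,y)$.
\end{proof}

The rest of this section translates the proposition into partitions. It is not used in Section 3.

\begin{nota}
Let $NC(k,l)$ be the set of non-crossing partitions of $k$ upper and $l$ lower points. For $p\in NC(k,l)$, the map $T_p:(\C^N)^{\ot k}\to(\C^N)^{\ot l}$ has matrix entry $1$ when the indices placed on the points are constant on each block, and $0$ otherwise.

Label the upper points by $x=(\alpha_1,\dots,\alpha_k)$ and the lower points by $y=(\beta_1,\dots,\beta_l)$. A \emph{decoration} $S$ of $p$ assigns to each block $B$, with upper part $U_B$ and lower part $L_B$, an intertwiner
\[
S_B\in\Hom\Big(\bigotimes_{i\in U_B}\alpha_i,\ \bigotimes_{j\in L_B}\beta_j\Big).
\]
The factors are taken from left to right, and an empty product means $1_\G$. Let $S_p:H_x\to H_y$ be the map acting as $S_B$ on the factors belonging to $B$, for every $B$, and put $U^{p,S}=T_p\bt S_p$.
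\end{nota}

\begin{thm}\label{partitions}
Let $N\ge2$. For all words $x,y$ over $\Rep(\G)$, of lengths $k$ and $l$,
\[
\Hom(r(x),r(y))=\spn\{U^{p,S}:p\in NC(k,l),\ S\text{ a decoration of }p\}.
\]
\end{thm}

\begin{proof}
The rotation \eqref{rot} by $\zeta\bt\rho$ acts on $U^{p,S}$ by moving the leftmost upper point to the left end of the lower row and rotating the intertwiner $S_B$ of its block by $\rho$. This is a bijection between decorated partitions, so we may assume that $x=\emptyset$. Each $S_B$ is then an invariant vector. By Proposition \ref{genR}, we must show that the vectors $U^{p,S}$ span $\cR(\emptyset,y)$.

If $p$ has one block $B$, then $U^{p,S}$ is obtained by applying \eqref{G3}, then \eqref{G1} with the intertwiner $S_B$, and then adjoints of \eqref{G2}. Any non-empty non-crossing partition has a block which is an interval, so it arises from a smaller one by inserting a one-block partition. By induction, all the $U^{p,S}$ belong to $\cR$.

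Conversely, the empty partition gives $1\in\C$, so it is enough to check that an elementary map takes a vector $U^{p,S}$ to a multiple of another one.
\begin{itemize}
\item The map \eqref{G1} changes one label and the vector $S_B$ of the corresponding block. Its adjoint is of the same type.
\item The map \eqref{G3} inserts a singleton labelled $1_\G$. Its adjoint deletes a point labelled $1_\G$, and produces the scalar $NS_B$ if this point is a singleton $B$.
\item The adjoint of \eqref{G2} splits a point into two adjacent points of the same block.
\item The map \eqref{G2} identifies two adjacent points, which keeps the partition non-crossing. If they lie in the same block, the decoration is unchanged. If not, their blocks $B,B'$ merge. As these do not cross, one of them, say $B'$, is an interval of $B\cup B'$. The merged block then carries $(\id\ot S_{B'}\ot\id)S_B$, which is invariant.\qedhere
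\end{itemize}
\end{proof}

\section{The monoidal category of $\W$ and its fusion rules}

In this section $N\ge4$, and $0<q\le1$ is defined by $q+q^{-1}=\sqrt N$. Let $\HH$ be the compact quantum group given by the subalgebra
\[
C(\HH)=C^*\langle b_{ij}\,a\,b_{kl}:1\le i,j,k,l\le2,\ a\in C(\G)\rangle\subset C(\G)*C(SU_q(2))
\]
with the restricted coproduct. It is generated by the coefficients of the representations $s(\alpha)=b\ot\alpha\ot b$, $\alpha\in\Rep(\G)$. For $x=(\alpha_1,\dots,\alpha_k)$ we put $s(x)=s(\alpha_1)\ot\dots\ot s(\alpha_k)$.

We identify $\C^2\ot H_\alpha\ot\C^2$ with $(\C^2\ot\C^2)\ot H_\alpha$. The generators of $\cS$ then become
\[
\id_b\ot S\ot\id_b,\qquad\id_{b\ot\alpha}\ot t^*\ot\id_{\beta\ot b},\qquad t,
\]
and these are visibly intertwiners between the $s(x)$.

\begin{prp}\label{genS}
For all words $x,y$ we have $\Hom(s(x),s(y))=\cS(x,y)$.
\end{prp}

\begin{proof}
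By Lemma \ref{conj} and rotation, it suffices to show that every invariant vector of $s(y)$ lies in $\cS(\emptyset,y)$. We use induction on the length $k$ of $y$, the case $k=0$ being trivial. Let $k\ge1$. Decomposing the letters by means of \eqref{G1}, we may assume that they belong to $\Irr(\G)$. If $\gamma_1,\dots,\gamma_n$ are the non-trivial ones, then
\begin{equation}\label{sy}
s(y)=b^{\ot l_0}\ot\gamma_1\ot b^{\ot l_1}\ot\dots\ot\gamma_n\ot b^{\ot l_n},\qquad l_0,\dots,l_n\ge1 .
\end{equation}

Let $\xi$ be an invariant vector orthogonal to $\cS(\emptyset,y)$, and let $g$ be the map applying $t^*$ to two adjacent factors $b$ in \eqref{sy}. These two factors either come from consecutive letters of $y$ or surround a letter $1_\G$. Accordingly, $g$ is an elementary map given by \eqref{G2} or by the adjoint of \eqref{G3}, and its target is a word of length $k-1$. By induction $g\xi$ belongs to $\cS$, hence so does $g^*g\xi$, and
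\[
\|g\xi\|^2=\langle g^*g\xi,\xi\rangle=0 .
\]
This holds for every such $g$. By Theorem \ref{suq}(2), $\xi$ therefore lies in the subrepresentation
\begin{equation}\label{top}
\omega'(y):=b^{l_0}\ot\gamma_1\ot b^{l_1}\ot\dots\ot\gamma_n\ot b^{l_n},
\end{equation}
which is irreducible and non-trivial by Theorem \ref{wang}. So $\xi=0$.
\end{proof}

It remains to compare $\cS$ with $\cR$. For this we let the Temperley--Lieb category act on the paths of a star.

\begin{lem}\label{spin}
There are linear maps
\[
\Phi:\Hom(b^{\ot2k},b^{\ot2l})\to\cB\big((\C^N)^{\ot k},(\C^N)^{\ot l}\big)
\]
preserving identities, compositions, tensor products and adjoints, such that
\[
\Phi(t)=N^{-1/4}\eta,\qquad\Phi(\id\ot t^*\ot\id)=-N^{1/4}m .
\]
\end{lem}

\begin{proof}
Consider the graph with a centre $0$ joined to leaves $1,\dots,N$. Let $P_n$ be the Hilbert space having the paths $(v_0,\dots,v_n)$ of length $n$ as an orthonormal basis. Take as morphisms $n\to n'$ the linear maps $P_n\to P_{n'}$ which send each path to a combination of paths with the same initial and final vertices. With concatenation of paths as the tensor product, this is a strict linear monoidal category, stable under adjoints. Define $c:P_0\to P_2$ by
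\[
c(v)=\lambda_v\sum_{w\sim v}(v,w,v),\qquad\lambda_0=N^{-1/4},\quad\lambda_1=\dots=\lambda_N=-N^{1/4}.
\]
For each vertex $v$ and each path $(v,w)$ we have
\[
c^*c(v)=\deg(v)\lambda_v^2\,(v)=\sqrt N\,(v),\qquad(c^*\ot\id)(\id\ot c)(v,w)=\lambda_v\lambda_w\,(v,w)=-(v,w).
\]
The remaining relation in \eqref{TL} is the adjoint of the second one. By Theorem \ref{suq}(1) there is a strict linear monoidal functor with $t\mapsto c$ and $t^*\mapsto c^*$. It preserves adjoints, since it does so on the generators.

Now restrict it to paths of even length starting at $0$. These have the form $(0,i_1,0,\dots,0,i_k,0)$, and we identify such a path with $e_{i_1}\ot\dots\ot e_{i_k}$. Concatenation becomes the usual tensor product, and we obtain $\Phi$. Finally,
\[
c(0)=N^{-1/4}\sum_i(0,i,0),\qquad(\id\ot c\ot\id)(0,i,0)=-N^{1/4}(0,i,0,i,0),
\]
that is, $\Phi(t)=N^{-1/4}\eta$ and $\Phi(\id\ot t\ot\id)=-N^{1/4}m^*$.
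\end{proof}

\begin{thm}\label{main}
Let $\G$ be a compact quantum group, let $N\ge4$, and let $0<q\le1$ satisfy $q+q^{-1}=\sqrt N$. Then $\HH$ and $\W$ are monoidally equivalent, by an equivalence taking $s(\alpha)$ to $r(\alpha)$ for every $\alpha\in\Rep(\G)$.
\end{thm}

\begin{proof}
For words $x,y$ of lengths $k,l$, let $\cT(x,y)$ be the span of the maps $T\bt S$ with $T\in\Hom(b^{\ot2k},b^{\ot2l})$ and $S\in\cB(H_x,H_y)$. As a vector space, this is the tensor product of these two spaces, so
\[
F(T\bt S)=\Phi(T)\bt S
\]
defines a linear map on it. The family $\cT$ is a concrete category, and $F$ preserves identities, compositions, tensor products and adjoints because $\Phi$ does.

The generators of $\cS$ lie in $\cT$. By Lemma \ref{spin}, $F$ takes \eqref{G1}, \eqref{G2} and \eqref{G3} to the corresponding generators of $\cR$, multiplied by $1$, $-N^{1/4}$ and $N^{-1/4}$ respectively. Hence $\cS\subset\cT$ and $F(\cS(x,y))=\cR(x,y)$.

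Suppose that $X\in\cS(x,y)$ and $F(X)=0$. Rotating $X$ repeatedly gives a morphism $\xi$ with source $\emptyset$, and $F(\xi)=0$. The scalar $\xi^*\xi$ equals $F(\xi^*\xi)=F(\xi)^*F(\xi)=0$. Thus $\xi=0$, and so $X=0$.

By Propositions \ref{genR} and \ref{genS}, we have obtained bijections
\[
F:\Hom(s(x),s(y))\to\Hom(r(x),r(y))
\]
compatible with all the operations. The coefficients of the $s(x)$ span a dense subspace of $C(\HH)$, and those of the $r(x)$ span a dense subspace of $C(\W)$. So each irreducible representation occurs in some $s(x)$, respectively $r(x)$, and the two representation categories are obtained from $\cS$ and $\cR$ by adjoining direct sums and ranges of projections. Applying $F$ entrywise to matrices of morphisms extends it to a unitary monoidal equivalence between them.
\end{proof}

\begin{rque}
The space $\cT(x,y)$ consists of the intertwiners between the restrictions of $s(x)$ and $s(y)$ to the quantum subgroup $SU_q(2)$ of $\G*SU_q(2)$. So $F$ is an instance of the standard way of inducing a fiber functor from a quantum subgroup: one restricts, and then applies $\Phi$.
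\end{rque}

We turn to the fusion rules.

\begin{defi}
Let $M$ be the monoid of words over $\Irr(\G)$, with the involution $\overline{(\alpha_1,\dots,\alpha_k)}=(\bar\alpha_k,\dots,\bar\alpha_1)$. The \emph{fusion} of two non-empty words is the formal sum
\[
(\alpha_1,\dots,\alpha_k).(\beta_1,\dots,\beta_l)=\sum_{\gamma\subset\alpha_k\ot\beta_1}(\alpha_1,\dots,\alpha_{k-1},\gamma,\beta_2,\dots,\beta_l),
\]
where $\gamma$ runs over all irreducible components, trivial or not, with multiplicity. A labelling of representations by $M$ is extended additively to such sums.
\end{defi}

\begin{thm}\label{fusion}
Let $N\ge4$. The classes of irreducible representations of $\W$ can be labelled bijectively as $\omega(x)$, $x\in M$, in such a way that $\omega(\emptyset)=1$, $r(\alpha)\simeq\omega(\alpha)\oplus\delta_{\alpha,1_\G}1$ for $\alpha\in\Irr(\G)$, $\overline{\omega(x)}\simeq\omega(\bar x)$, and
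\[
\omega(x)\ot\omega(y)\simeq\bigoplus_{x=x'z,\ y=\bar zy'}\omega(x'y')\ \oplus\bigoplus_{\substack{x=x'z,\ y=\bar zy'\\x'\ne\emptyset,\ y'\ne\emptyset}}\omega(x'.y').
\]
\end{thm}

\begin{proof}
By Theorem \ref{main} it suffices to prove the same statements for $\HH$, with $s(\alpha)$ in place of $r(\alpha)$. We use the irreducible representations $\omega'(x)\subset s(x)$ defined in \eqref{top}, together with $\omega'(\emptyset)=1$.

For a string $X$ in the symbol $b$ and the elements of $\Irr(\G)$, define a representation $[X]$ as follows: erase the letters $1_\G$, replace each maximal run of $l$ symbols $b$ by $b^l$, and take the tensor product. Then
\[
\omega'(\alpha_1,\dots,\alpha_k)=[b\alpha_1b\,b\alpha_2b\cdots b\alpha_kb].
\]
The word can be recovered after the erasure, because $\alpha_i$ is the letter between the $(2i-1)$-th and the $2i$-th symbol $b$, or $1_\G$ if there is none. By Theorem \ref{wang}, the $\omega'(x)$ are pairwise inequivalent. Since conjugation reverses tensor products, $\overline{\omega'(x)}\simeq\omega'(\bar x)$.

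For all strings $X,Y$ and all $\gamma\in\Irr(\G)$ we have
\begin{equation}\label{rule}
[Xb]\ot\gamma\ot[bY]\simeq[Xb\gamma bY]\oplus\delta_{\gamma,1_\G}\,[X]\ot[Y].
\end{equation}
Indeed, this is the definition when $\gamma\ne1_\G$, and it is \eqref{CG} when $\gamma=1_\G$. Taking $X$ and $Y$ empty gives $s(\alpha)\simeq\omega'(\alpha)\oplus\delta_{\alpha,1_\G}1$.

Now let $X,Y$ be the strings of two words $x,y\in M$, and let $\alpha,\beta\in\Irr(\G)$. We apply \eqref{rule} first to $1_\G$, then to the components of $\alpha\ot\beta$:
\begin{align*}
\omega'(x\alpha)\ot\omega'(\beta y)&=[Xb\alpha b]\ot[b\beta bY]\\
&\simeq\omega'(x\alpha\beta y)\ \oplus\ [Xb]\ot\alpha\ot\beta\ot[bY]\\
&\simeq\omega'(x\alpha\beta y)\ \oplus\bigoplus_{\gamma\subset\alpha\ot\beta}\omega'(x\gamma y)\ \oplus\ \delta_{\beta,\bar\alpha}\,\omega'(x)\ot\omega'(y).
\end{align*}
The stated formula follows by induction on the lengths: the first two terms are those with $z=\emptyset$, and the last one accounts for $z\ne\emptyset$. In particular every $s(x)$ is a direct sum of representations $\omega'(y)$, so these exhaust $\Irr(\HH)$.
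\end{proof}

\section*{Appendix: dimensions of the irreducible representations}

The dimension formula of \cite{LT16} can also be read off the functor $F$. Let $A_0=1$, $A_1=X$ and $A_{l+1}=XA_l-A_{l-1}$. For a non-empty word $y\in M$ of length $k$, with $\gamma_i$ and $l_j$ as in \eqref{sy}, the formula is
\[
\dim\omega(y)=\prod_{i=1}^nd_{\gamma_i}\prod_{j=0}^nA_{l_j}(\sqrt N).
\]
To prove it, let $f$ be the projection of $b^{\ot2k}$ onto $b^{l_0}\ot\dots\ot b^{l_n}$. Then $\omega'(y)$ is the range of $f\bt\id$, so $\omega(y)$ is the range of $\Phi(f)\bt\id$ and has dimension $\Tr(\Phi(f))\prod_id_{\gamma_i}$. Let $\theta\in\Hom(1,b^{\ot4k})$ consist of $2k$ nested copies of $t$. Since $\Phi((\id\ot t\ot\id)t)=-\sum_ie_i\ot e_i$, we have
\[
\Phi(\theta)=\pm\sum_{i_1,\dots,i_k}e_{i_1}\ot\dots\ot e_{i_k}\ot e_{i_k}\ot\dots\ot e_{i_1},
\]
and therefore
\[
\Tr(\Phi(f))=\Phi(\theta)^*(\Phi(f)\ot\id)\Phi(\theta)=\theta^*(f\ot\id)\theta .
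\]
The last number is the quantum dimension of the range of $f$. It equals $\prod_jA_{l_j}(\sqrt N)$, because $b$ has quantum dimension $\sqrt N$ and, by \eqref{CG}, $b^l$ has quantum dimension $A_l(\sqrt N)$.

\end{document}
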